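# The Exact-Repair Storage vs Repair-Bandwidth Trade-off at Constant Rate, for Flat and Clustered Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trade-off between storage and repair bandwidth under exact repair, with no linearity assumption, whenever $k$ nodes recover the file and $d\ge 5k-5$ helpers take part in a repair. The optimum is attained by the cascade codes of Elyasi and Mohajer, which proves their optimality conjecture at every rate $k/d\le 1/5$. At higher rates we prove that the cascade curve is optimal on its last $\lfloor (d-k+1)/4\rfloor$ segments, a constant fraction of all segments for every fixed rate below one. Both results hold in the clustered model of Prakash, Abdrashitov and Médard, for any cluster size and any number of local helper nodes. The converse builds a tree of auxiliary channels by conditional copying, compares pairs of nested channels, and combines the resulting inequalities with multipliers obtained from a fixed-point argument.

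## I. Introduction

A regenerating code stores a file so that any $k$ nodes recover it and any $d$ nodes can rebuild a failed one. When the replacement may differ from the lost content, the cut-set bound gives the best trade-off between storage and repair traffic [2]. Under *exact* repair the lost content itself must be restored, and the cut-set bound is no longer tight [3]. Finding the exact-repair trade-off is a basic open problem in this area.

Prakash, Abdrashitov and Médard [1] extended the model to clusters of nodes. They found the functional-repair trade-off and gave exact-repair codes at its two ends. Their model contains the classical one, so its exact-repair trade-off poses the same difficulty. We solve both problems in a range of parameters that includes constant rates.

### A. System Model

There are $n$ clusters of $m$ nodes, and each node holds $\alpha$ symbols of a finite field $\mathbb F$. The file is uniform on $\mathbb F^B$ and is determined by the contents of any $k$ clusters. A failed node is rebuilt exactly from the contents of any $\ell$ other nodes of its cluster, together with $\beta$ symbols from each of any $d$ other clusters. A helper cluster may send any function of its content, and this function may depend on the failed node and on the helpers chosen. Only inter-cluster traffic is charged.

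We assume $2\le k\le d<n$ and $0\le \ell<m$. The classical, or flat, model is the case $m=1$. Entropies are measured in field symbols, and we put
$$r=d-k+1 .$$

### B. Related Work

*Constructions.* For $1\le\mu\le k$ define
$$\alpha_\mu=\sum_{j=0}^{\mu}(r-1)^{\mu-j}\binom kj,\qquad \beta_\mu=\sum_{j=0}^{\mu-1}(r-1)^{\mu-1-j}\binom{k-1}{j},\qquad F_\mu=k\alpha_\mu-\binom{k}{\mu+1}.$$
Elyasi and Mohajer [4, Theorem 1] constructed flat linear exact-repair codes with $(\alpha,\beta,B)=(\alpha_\mu,\beta_\mu,F_\mu)$, for all $n>d$ and over any field with at least $n$ elements. These *cascade codes* run from the minimum-bandwidth point ($\mu=1$) to the minimum-storage point ($\mu=k$). They conjectured that the resulting trade-off is optimal. The moulin codes of [5] have the same parameters.

*Converses.* For $k=d$, the linear trade-off was found in [7], [9], [10]. Tian [6] recently removed the linearity assumption. For $d>k$, outer bounds appear in [7], [8], [11], [13], and the bound of [8] settles $k=3$. To our knowledge, the literature contains no complete trade-off with $d>k\ge4$.

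*Techniques.* Our proof uses conditional copies [12] and Duursma's ordered form of the repair bound [7], which Tian combined in [6]. The inequality $\sigma_j\ge0$ and the bound on revealed information in Lemma III.2 adapt his two estimates. The new ingredients, needed when $d>k$, are the tree of channels, the comparison of nested experiments, and the multipliers.

### C. Our Results

**Theorem I.1.** *Let $1\le\nu\le k-1$, and suppose that $\nu=k-1$ or*
$$d-k+1\ \ge\ 4(k-\nu). \tag{1}$$
*Let $(\alpha,\beta)=\theta_1(\alpha_\nu,\beta_\nu)+\theta_2(\alpha_{\nu+1},\beta_{\nu+1})$ with $\theta_1,\theta_2\ge0$. Then every exact-repair code, linear or not, satisfies*
$$B\ \le\ \ell k\alpha+(m-\ell)(\theta_1F_\nu+\theta_2F_{\nu+1}). \tag{2}$$
*A linear code attains equality whenever $\theta_1,\theta_2$ are integers and $|\mathbb F|\ge\max(n,m)$.*

The $k-1$ segments in the theorem cover the whole range $r\beta\le\alpha\le d\beta$ between the two extreme points (see Section II). Condition (1) is hardest to meet at $\nu=1$, so we obtain the following.

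**Corollary I.2.** *If $d\ge5k-5$, then (2) is the complete exact-repair trade-off, for all $n,m,\ell$. In particular, the conjecture of [4] holds in this range.*

In this range, nonlinear codes give no gain and the trade-off does not depend on $n$. Each local helper node is worth exactly one MDS-coded stripe. We do not settle the segments that violate (1), so the full conjecture remains open at high rates.

### D. An Example

Take $k=6$ and $d=25$, so that Corollary I.2 applies. At $(\alpha,\beta)=(490,24)$, the functional-repair capacity [1] is $2940\ell+2930(m-\ell)$. The exact-repair capacity is $2940\ell+2920(m-\ell)$. The shortfall from the full storage $km\alpha$ is therefore twice what the cut-set bound predicts. For a higher rate, take $k=100$ and $d=199$. Theorem I.1 then gives the 25 segments with $75\le\nu\le99$.

Section II gives the code construction. Section III derives a system of inequalities that holds for every code, and Section IV solves it at the cascade parameters. Section V combines the inequalities to prove the converse.

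## II. Code Construction and Parameters

The construction is that of [1, Section V], with cascade codes as components. Let $\mathcal C$ be the direct sum of $\theta_1$ cascade codes of mode $\nu$ and $\theta_2$ of mode $\nu+1$. Encode $\ell$ stripes with an $[n,k]$ MDS code over $\mathbb F^\alpha$, and $m-\ell$ stripes with $\mathcal C$. Each cluster receives one vector from each stripe. Its $m$ nodes store the combinations of these vectors given by the columns of a fixed invertible $m\times m$ matrix, whose first $\ell$ rows generate an MDS code. The file size is the right side of (2), and any $k$ clusters decode all stripes.

By the MDS property, some combination of any $\ell$ local helpers agrees with the failed node in its MDS part. The difference is the local coordinate of a fixed linear combination of codewords of $\mathcal C$, which is again a codeword of $\mathcal C$. Each remote cluster can compute its own coordinate of that codeword. The difference is therefore repaired with $\beta$ symbols from each of $d$ clusters. This proves the last claim of Theorem I.1.

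For the converse, put
$$\gamma_\mu=\binom{k-1}{\mu},\qquad D_\mu=\binom{k}{\mu+1}=k\alpha_\mu-F_\mu .$$
We have $\alpha_\mu=\beta_\mu+\beta_{\mu+1}$ and $\beta_{\mu+1}=(r-1)\beta_\mu+\gamma_\mu$. Hence $\gamma_\mu=\alpha_\mu-r\beta_\mu$. For $0\le \mu\le k-1$, the ratios $\zeta_\mu=\beta_\mu/\gamma_\mu$ satisfy
$$\zeta_0=0,\qquad \zeta_{\mu+1}=\big((r-1)\zeta_\mu+1\big)\frac{\mu+1}{k-1-\mu},$$
so they increase strictly, by induction. Thus $\alpha_\mu/\beta_\mu$ decreases from $d$ at $\mu=1$ to $r$ at $\mu=k$.

Let $\nu\le k-2$. Since $D_\mu/\gamma_\mu=k/(\mu+1)$ decreases while $\zeta_\mu$ increases, there are $\lambda_1,\lambda_2>0$ with
$$\beta_\mu=\lambda_1\gamma_\mu-\lambda_2D_\mu\qquad(\mu=\nu,\nu+1). \tag{3}$$

## III. Auxiliary Channels and Their Inequalities

Fix a code and keep only $d+1$ clusters, with contents $X=(X_1,\dots,X_{d+1})$. Repair nodes $\ell+1,\dots,m$ of cluster $j$, each time using nodes $1,\dots,\ell$ as local helpers and the other $d$ clusters as remote helpers. Let $S_{i\to j}$ be everything that cluster $i$ sends in these repairs. It is a function of $X_i$, and
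$$H(X_i)\le m\alpha,\qquad H(S_{i\to j})\le(m-\ell)\beta,\qquad H\big(X_j\mid (S_{i\to j})_{i\ne j}\big)\le\ell\alpha .$$
Let $\bar\beta$ be the average of $H(S_{i\to j})$ over ordered pairs, and put
$$\gamma=(m-\ell)\alpha-r\bar\beta,\qquad D=km\alpha-B .$$

The plan is as follows. We order $k$ clusters, reveal side information about them and about the other $r$ clusters, and ask what each cluster can learn from its predecessors. A copy of this knowledge becomes side information in the next round. Because it is handed to $r$ outside clusters, we must also use copies formed from fewer predecessors, and these discard some of the dependence among clusters. We recover the loss by subtracting an earlier experiment whose side information is weaker.

### A. Words

A *word* is a sequence $P=(g_1,\dots,g_u)$ of nonnegative integers whose *size*
$$s(P)=k-\sum_{a}(g_a+1)$$
is nonnegative. Its length is $|P|=u$. The empty word $\emptyset$ has size $k$. For $0\le p<s(P)$, the *child* $P*p$ is the word of size $p$ obtained by appending one letter to $P$.

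For $P\neq\emptyset$ we use the following notation.

- $P^-$ is $P$ without its last letter.
- $P'$ is $P$ without its first letter, and $N=N(P)=g_1+1$.
- $P[p]=P^-*p$ for $0\le p\le s(P)$. In particular $P[s(P)]=P$.
- $c_p=r$ if $p=s(P)$, and $c_p=1$ otherwise. The word $P$ will be clear from the context.

With the convention $\emptyset[p]=\emptyset$, every $P\ne\emptyset$ satisfies
$$s(P')=s(P)+N,\qquad (P*p)'=P'*(p+N),\qquad (P[p])'=P'[p+N]. \tag{4}$$

### B. The Channels

A *frame* for cluster $i$ is a list $\tau$ of $k-1$ distinct other clusters. We define a channel $Y_P(i,\tau)$ with input $X_i$ by induction on $|P|$. The channel $Y_\emptyset$ has constant output.

An *arrangement* is a list $\pi=(\pi_1,\dots,\pi_k)$ of distinct clusters. The remaining $r$ clusters are *outside*. The arrangement gives $\pi_j$ the frame $(\pi_{j-1},\pi_{j-2},\dots,\pi_{j-k+1})$, with indices modulo $k$. It gives each outside cluster the frame $(\pi_k,\pi_{k-1},\dots,\pi_2)$.

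Let $s=s(P)\ge1$. The *experiment* $(P,\pi)$ is as follows.

1. The last $s$ clusters of $\pi$ are *active*. Call them $i_0,\dots,i_{s-1}$, in order.
2. Apply $Y_{P[p]}$ to cluster $i_p$, and $Y_P$ to each outside cluster. Use the frames given by $\pi$, and let the channels act independently given $X$. Let $\Omega$ be the tuple of outputs.
3. Let $U_p$ be the contents of all clusters that precede $i_p$ in $\pi$. Let $\Omega_{\ge p}$ be $\Omega$ without the outputs of $i_0,\dots,i_{p-1}$.

Define $Y_{P*p}(i_p,\tau)$, where $\tau$ is the frame of $i_p$, to be the conditional law of $(U_p,\Omega_{\ge p})$ given $X_{i_p}$. Given $P$ and $p$, the pair $(i_p,\tau)$ determines $\pi$, so this defines the channel for every cluster and frame.

The omitted outputs are independent of everything else given $U_p$. Hence conditioning $X_{i_p}$ on $(U_p,\Omega)$ is equivalent to conditioning it on the output of $Y_{P*p}$.

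**Lemma III.1.**

*(a) Permuting the first $s(P)$ entries of $\tau$ changes $Y_P(i,\tau)$ only by a relabeling of its output.*

*(b) For $P\ne\emptyset$, the channel $Y_{P'}(i,\tau)$ is a degraded version of $Y_P(i,\tau)$.*

*Proof.* We use induction on the length, and consider the word $P*p$.

(a) The first $p$ entries of the frame of $i_p$ are $i_{p-1},\dots,i_0$. Permuting them reorders $U_p$. If $P\neq\emptyset$, these clusters lie among the first $p'$ entries of the frame of $i_{p'}$ for each $p'\ge p$. They also lie among the first $s(P)$ entries of the frame of an outside cluster. By induction, the channels that produce $\Omega_{\ge p}$ are unchanged.

(b) The claim is trivial if $P=\emptyset$. Otherwise, cluster $i_p$ is also active in $(P',\pi)$, with index $p+N$ and the same predecessors. By (4) and induction, each channel applied in $(P',\pi)$ to $i_p,\dots,i_{s-1}$ or to an outside cluster is a degraded version of the one applied in $(P,\pi)$. So $Y_{P'*(p+N)}$ is a degraded version of $Y_{P*p}$. ∎

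### C. The Inequalities

For $P\ne\emptyset$, let $A_P$ and $H_P$ be the averages over all $(i,\tau)$ of
$$H\big(X_i\mid Y_P(i,\tau)\big)\qquad\text{and}\qquad H\big(S_{i\to\tau_1}\mid Y_P(i,\tau)\big).$$
By Lemma III.1(a), we may replace $\tau_1$ here by any $\tau_a$ with $a\le s(P)$. Set $A_\emptyset=m\alpha$ and $H_\emptyset=\bar\beta$. For $P\ne\emptyset$ define the increments
$$e_P=A_{P'}-A_P,\qquad b_P=H_{P'}-H_P,$$
except that $b_P=0$ if $s(P)=0$.

Since $S_{i\to\tau_1}$ is a function of $X_i$, Lemma III.1(b) gives
$$0\le b_P\le e_P. \tag{5}$$
If $s(Q)\ge1$, the sum of $b_R$ over the nonempty suffixes $R=Q,Q',Q'',\dots$ of $Q$ telescopes:
$$\sum_{R\text{ suffix of }Q}b_R=\bar\beta-H_Q\le\bar\beta. \tag{6}$$

**Lemma III.2.** *There are numbers $\sigma_j(P)\ge0$, for $0\le j<s(P)$, with the following properties. For $0\le j<k$,*
$$e_{\emptyset*j}+\sum_{p=j+1}^{k-1}b_{\emptyset*p}=\gamma+\sigma_j(\emptyset),\qquad\qquad \sum_{p=0}^{k-1}e_{\emptyset*p}=D. \tag{7}$$
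*For $P\ne\emptyset$, $s=s(P)$ and $0\le j<s$,*
$$e_{P*j}+\sum_{p=j+1}^{s-1}b_{P*p}=\sum_{p=j+1}^{s}c_p\,b_{P[p]}+\sigma_j(P)-\sigma_{j+N}(P'), \tag{8}$$
$$\sum_{p=0}^{s-1}e_{P*p}\le\sum_{p=0}^{s}c_p\,e_{P[p]}. \tag{9}$$

*Proof.* In the experiment $(P,\pi)$, the repair condition gives
$$H(X_{i_j}\mid U_j,\Omega)\le\ell\alpha+I\big(X_{i_j};(S_{i\to i_j})_{i\ne i_j}\mid U_j,\Omega\big).$$
The messages from predecessors of $i_j$ are functions of $U_j$. Expand the remaining messages by the chain rule, taking $i_{j+1},\dots,i_{s-1}$ in order and then the outside clusters. Write $Z_i$ for the channel output of cluster $i$.

The term of an outside cluster $i$ is at most $H(S_{i\to i_j}\mid Z_i)$. The term of $i_p$ is at most
$$H(S_{i_p\to i_j}\mid Z_{i_p})-H(S_{i_p\to i_j}\mid U_p,\Omega),$$
because $U_p$ determines $U_j$, $X_{i_j}$ and all earlier messages in the expansion.

Cluster $i_j$ is entry $p-j$ of the frame of $i_p$. If $P\ne\emptyset$, it is also entry $s-j$ of each outside frame. Averaging over $\pi$ therefore gives
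$$\sigma_j(P):=\ell\alpha+rH_P+\sum_{p=j+1}^{s-1}\big(H_{P[p]}-H_{P*p}\big)-A_{P*j}\ \ge 0 .$$
For $P=\emptyset$ this is the first equation of (7). For $P\ne\emptyset$, subtracting $\sigma_{j+N}(P')$ and using (4) gives (8).

Let $X_{\rm act}$ be the contents of the active clusters. By the chain rule, $\sum_pA_{P*p}$ is the average of $H(X_{\rm act}\mid U_0,\Omega)$. For $P=\emptyset$ this equals $B$, which gives the second equation of (7).

Now let $P\ne\emptyset$. Degrade each output $Z_i$ independently to an output $Z_i^0$, as in Lemma III.1(b), and call the resulting tuple $\Omega^0$. Jointly with $X$, it has the law of the outputs of $(P',\pi)$ at the same clusters. So $\sum_pA_{(P*p)'}$ is the average of $H(X_{\rm act}\mid U_0,\Omega^0)$. The left side of (9) is thus the average of
$$I(X_{\rm act};\Omega\mid U_0,\Omega^0)\le I(X;\Omega\mid U_0,\Omega^0)\le\sum_iI(X_i;Z_i\mid Z_i^0).$$
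The last step uses $H(\Omega\mid U_0,\Omega^0)\le\sum_iH(Z_i\mid Z_i^0)$ and $H(\Omega\mid X,\Omega^0)=\sum_iH(Z_i\mid X_i,Z_i^0)$. A cluster that receives the channel $Y_R$ contributes at most $e_R$ on average, and (9) follows. ∎

*Illustration.* Let $k=3$ and $P=(0)$. Take the three repair equations in (7) with weights $r+\frac12$, $r+\frac12$ and $r+1$, and add the two equations (8). Subtract (9), and subtract $2r+1$ times the last equation of (7). Using (5) and (6), we obtain
$$\bar\beta\ \ge\ b_{(0,0)}+b_{(0)}\ \ge\ (3r+2)\gamma-(2r+1)D .$$
For a flat code with $d=4$, this is the known tight bound $5B\le7\alpha+17\beta$.

## IV. The Solution at the Cascade Parameters

We next solve (7)–(9) with equality and with every $\sigma_j=0$. This section is purely combinatorial.

For $P=(g_1,\dots,g_u)\ne\emptyset$, take disjoint ordered sets $G_1,\dots,G_u$ with $|G_a|=g_a+1$. Call $T\subseteq G_1\cup\dots\cup G_u$ *admissible* if $|T\cap(G_1\cup\dots\cup G_a)|\le a-1$ for every $a\le u$. Define
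$$\kappa(P)=\sum_{T\text{ admissible}}(r-1)^{u-1-|T|},$$
$$e^\mu_P=\kappa(P)\binom{s(P)}{\mu+1-u},\qquad b^\mu_P=\kappa(P)\binom{s(P)-1}{\mu-u}.$$
A binomial coefficient with negative lower index is zero, and $b_P^\mu=0$ if $s(P)=0$.

**Lemma IV.1.** *Let $\mu\in\{\nu,\nu+1\}$.*

*(a) The numbers $e^\mu,b^\mu$ satisfy (7) with $(\gamma,D)=(\gamma_\mu,D_\mu)$ and $\sigma=0$. For $1\le|P|\le\nu$, they satisfy (8) with $\sigma=0$ and (9) with equality.*

*(b) If $|Q|=\nu+1$ and $s(Q)\ge1$, then $\sum_{R\text{ suffix of }Q}b_R^\mu=\beta_\mu$.*

*Proof.* (a) For $a\ge1$ and $0\le j<p'$ we have
$$\binom j{a-1}+\sum_{p=j+1}^{p'-1}\binom{p-1}{a-2}=\binom{p'-1}{a-1},\qquad\sum_{p=0}^{p'-1}\binom p{a-1}=\binom{p'}a. \tag{10}$$
Words of length one have $\kappa=1$, so (7) is (10) with $p'=k$ and $a=\mu+1$.

For $P\ne\emptyset$ we claim that
$$\kappa(P*p)=\sum_{p'=p+1}^{s(P)}c_{p'}\,\kappa(P[p']). \tag{11}$$
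Let $u=|P|$. The admissible sets for $P*p$ that avoid $G_{u+1}$ contribute $(r-1)\kappa(P)$. Suppose instead that the last element of $T$ in $G_{u+1}$ is the $(i+1)$-st element of that block, where $0\le i\le s(P)-1-p$. Delete it, and move the first $i$ elements of $G_{u+1}$ into $G_u$. This is a weight-preserving bijection onto the admissible sets for $P[s(P)-i]$. Summing over $i$ proves (11).

Substitute (11) into the left sides of (8) and (9), and apply (10) with $a=\mu+1-u$. The results are the right sides.

(b) First let $|Q|=\mu$ and $s(Q)\ge1$. Add a block $G_0$ of size $s(Q)-1$ to the blocks of $Q$, and put $V_a=G_0\cup\dots\cup G_a$. Then $|V_\mu|=k-1$. So $\beta_\mu$ is the sum of $(r-1)^{\mu-1-|T|}$ over all $T\subseteq V_\mu$ with $|T|\le\mu-1$.

Classify $T$ by the largest $a\geq 0$ such that $|T\cap V_a|\ge a$. Then $a\le\mu-1$ and $|T\cap V_a|=a$. Moreover, $T\setminus V_a$ is admissible for the suffix $R=(g_{a+1},\dots,g_\mu)$. Conversely, every set with these two properties lies in class $a$. Since $|V_a|=s(R)-1$, this class contributes $\kappa(R)\binom{s(R)-1}{a}=b^\mu_R$.

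This proves (b) for $\mu=\nu+1$. For $\mu=\nu$ we have $b^\nu_Q=0$, and we apply the same argument to $Q'$. ∎

## V. File Size Bound

If $\nu=k-1$, then (5) and (7) with $j=k-1$ give $D\ge\gamma\ge(m-\ell)\theta_1$. This is (2), and it is the cut-set bound. For the rest of this section assume $\nu\le k-2$ and (1). Put
$$z=(k-\nu)/r\le\tfrac14 .$$

### A. The Multipliers

We consider only words of length at most $\nu+1$. Define
$$t(P)=\nu+1-|P|,\qquad x(P)=s(P)-t(P)=k-\nu-1-\sum_a g_a .$$
Call $P$ *live* if $x(P)\ge1$, and *dead* otherwise. A live word is a *leaf* if $t(P)=0$, and *internal* otherwise. Prefixes and suffixes of live words are live. The live children of an internal word $P$ are the words $P*p$ with $p\ge t(P)$, and there are $x(P)\le r/4$ of them.

Let $Q=P*p$, where $P$ is internal and $t(Q)\ge1$. The internal words $R$ with $R[p]=Q$ are the live words $P*p'$ with $p'\ge p$. For a function $\phi$ on internal words, write
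$$\sum_{R\to Q}\phi(R)$$
for the sum over these $R$, with the term $R=Q$ (if present) counted $r$ times.

Let $\hat w$ be a nonnegative function on the live words of length $\nu$. It determines functions $L$, $\Pi$, $f$, $y$ and $w$ as follows.

**Leaf weights.** For a leaf $Q$ put $L(Q)=s(Q)\,\hat w(Q^-)$. For an internal word $Q\ne\emptyset$, let $\Pi(Q)$ be the sum of $L$ over all leaves that have $Q$ as a suffix.

**Corrections.** Put $f=0$ on leaves and dead words. For internal $P$ with $t=t(P)$, put $y_P(p)=0$ for $p<t$, and
$$y_P(p)=\frac{1}{t\binom pt}\sum_{p'<p}\binom{p'}{t-1}f(P*p')\qquad(t\le p\le s(P)). \tag{12}$$
Note that $y_P(t)=0$. For internal $Q\ne\emptyset$, with $i=t(Q)$ and $p=s(Q)$, put
$$f(Q)=i\Big(\frac{\Pi(Q)}{p}+\sum_{R\to Q}y_R(p)\Big),\qquad h(Q)=\frac{f(Q)}{i}-y_{Q^-}(p). \tag{13}$$
These formulas define $f$ and $y$ by descending induction on the length.

**Main weights.** Put $w(\emptyset)=1$, and define $w$ on the other internal words by
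$$\sum_{R\to Q}w(R)=w(Q^-)-h(Q)\qquad(Q\ne\emptyset\text{ internal}). \tag{14}$$
This system is triangular: among the children of a given word, solve in decreasing order of size.

Finally, for internal $P$ and $0\le j<s(P)$, put
$$\omega_j(P)=w(P)+f(P*j)-(t-1)\,y_P(j),\qquad t=t(P).$$
Equation (12) gives $(p+1)y_P(p+1)-(p-t+1)y_P(p)=f(P*p)$. Hence
$$\sum_{j<p}\omega_j(P)=p\,\big(w(P)+y_P(p)\big)\qquad(0\le p\le s(P)). \tag{15}$$

**Lemma V.1.** *One can choose $\hat w$ so that $w=\hat w$ on the live words of length $\nu$, and so that every internal word $P$ satisfies:*

*(a) $w(P)>0$.*

*(b) If $t(P)\ge2$, then $w(P)$ is at least the sum of $w$ over the live children of $P$.*

*(c) For $0\le j<s(P)$, we have $\omega_j(P)\ge\sum_R\omega_{j-N(R)}(R)$, where $R$ runs over the nonempty internal words with $R'=P$ and $N(R)\le j$.*

*Proof.* Let $\rho=r/(r-1)$, and define
$$w^0(P)=r^{-|P|}\rho^{-\sum_ag_a}.$$
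Summing a geometric series shows that
$$\sum_{R\to Q}w^0(R)=w^0(Q^-)\qquad(Q\ne\emptyset\text{ internal}). \tag{16}$$
Put $M=54/41$ and $\eta=M/3=18/41$. Suppose that $0\le\hat w\le Mw^0$.

*Step 1: bounds on $f$ and $y$.* Let $Q\ne\emptyset$ be internal, with $i=t(Q)$, $p=s(Q)$ and $x=p-i$. A leaf with suffix $Q$ is obtained by prefixing $i$ letters, and the sizes of all such leaves add up to $\binom p{i+1}$. Therefore
$$\Pi(Q)\le Mw^0(Q^-)\,r^{-i}\binom p{i+1}.$$
We also have
$$\frac ip\binom p{i+1}=\frac{x}{i+1}\binom{p-1}{i-1},\qquad \binom{p-1}{i-1}=\prod_{a=1}^{i-1}\frac{x+a}a\le(k-\nu)^{i-1}.$$
It follows that
$$\frac{i\,\Pi(Q)}p\le Mz^{i-1}\,\frac{x\,w^0(Q^-)}{(i+1)r}. \tag{17}$$

Let $\Lambda_i=M(1+z+\dots+z^{i-1})$, with $\Lambda_0=0$. We prove by induction on $i$ that
$$0\le f(Q)\le\Lambda_i\,\frac{x\,w^0(Q^-)}{(i+1)r}. \tag{18}$$
Let $R$ be internal with $t(R)=i$, and let $i\le p\le s(R)$. We use the identity
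$$\sum_{p'<p}(p'-i+1)\binom{p'}{i-1}=i\binom p{i+1}=\frac{i(p-i)}{i+1}\binom pi .$$
Together with (12) and the induction hypothesis for the children of $R$, it gives
$$0\le i\,y_R(p)\le\Lambda_{i-1}\,\frac{(p-i)\,w^0(R)}{(i+1)r}. \tag{19}$$
Substituting (16), (17) and (19) into (13) proves (18).

Now $\Lambda_i\le4M/3$, and $x\le r/4$ for every word. So for internal $Q\ne\emptyset$ and internal $P$, with $i=t(Q)$ and $t=t(P)$,
$$0\le f(Q)\le\frac{\eta\,w^0(Q^-)}{i+1},\qquad 0\le y_P(p)\le\frac{\eta\,w^0(P)}{t(t+1)}. \tag{20}$$
Consequently
$$-\frac{\eta}{(i+1)(i+2)}\le\frac{h(Q)}{w^0(Q^-)}\le\frac\eta{i(i+1)}. \tag{21}$$

*Step 2: bounds on $w$.* Write $(P,g)$ for $P$ followed by the letter $g$, and $h_g$ for $h((P,g))$. For internal $(P,g)$, solving (14) gives
$$r\,w((P,g))=\rho^{-g}w(P)-h_g+\frac1r\sum_{g'<g}\rho^{-(g-1-g')}h_{g'} .$$
The last term equals $(1-\rho^{-g})\bar h$, where $\bar h$ is a convex combination of $h_0,\dots,h_{g-1}$. (It vanishes if $g=0$.) Hence
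$$\frac{w((P,g))}{w^0((P,g))}-\frac{w(P)}{w^0(P)}=\frac{-h_g+(\rho^g-1)(\bar h-h_g)}{w^0(P)} .$$
Sum this identity along the prefixes of an internal word. The values of $i$ are distinct, so by (21) the terms $-h_g/w^0(P)$ add up to a number in $[-\eta,\eta/2]$. Also by (21), $|\bar h-h_g|\le\frac23\eta\,w^0(P)$. Finally,
$$\sum_a(\rho^{g_a}-1)\le\rho^{\sum_ag_a}-1\le\frac1{1-z}-1\le\frac13 .$$
Therefore every internal word satisfies
$$\frac{19}{41}=1-\eta-\frac{2\eta}9\ \le\ \frac{w}{w^0}\ \le\ 1+\frac\eta2+\frac{2\eta}9=M. \tag{22}$$
The map from $\hat w$ to the restriction of $w$ to length $\nu$ is affine. By (22), it sends the box $0\le\hat w\le Mw^0$ into itself. Choose $\hat w$ to be a fixed point, which exists by Brouwer's theorem.

*Step 3: signs.* Claim (a) follows from (22). There are at most $r/4$ live children of $P$, and each has $w^0\le w^0(P)/r$. Since $M/4<19/41$, claim (b) follows.

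If $t(P)=1$, then $\omega_j(P)=w(P)$. If $t(P)\ge2$, then (20) gives $f(P*j)\le\frac\eta2w^0(P)$ and $(t-1)y_P(j)\le\frac\eta6w^0(P)$. In both cases
$$\frac{16}{41}\le\frac{\omega_j(P)}{w^0(P)}\le\frac{63}{41}.$$
At most $x(P)\le r/4$ internal words $R$ have $R'=P$, and each has $w^0(R)\le w^0(P)/r$. Since $63/4<16$, claim (c) follows. ∎

### B. Proof of Theorem I.1

The vectors $(\gamma_\nu,D_\nu)$ and $(\gamma_{\nu+1},D_{\nu+1})$ are linearly independent. Choose real numbers $\xi_\nu,\xi_{\nu+1}$, of any sign, with $\sum_\mu\xi_\mu(\gamma_\mu,D_\mu)=(\gamma,D)$. Define the deviations
$$\tilde e=e-\sum_\mu\xi_\mu e^\mu,\qquad\tilde b=b-\sum_\mu\xi_\mu b^\mu,\qquad \tilde v_Q=s(Q)\,\tilde b_Q-t(Q)\,\tilde e_Q .$$
By Lemma IV.1(a), the deviations satisfy (7) with $\gamma=D=0$. They also satisfy (8) and (9) for every nonempty internal word, with the same numbers $\sigma_j$.

We first check that
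$$\tilde v_Q\le0\qquad\text{for dead }Q. \tag{23}$$
Write $s=s(Q)$ and $t=t(Q)$, so that $s\le t$. By (5), $sb_Q-te_Q\le0$. On the other hand,
$$sb^\mu_Q-te_Q^\mu=\kappa(Q)(a-t)\binom sa,\qquad a=\mu+1-|Q|\in\{t,t+1\},$$
and this is zero for both values of $a$. So (23) holds.

Take the multipliers of Lemma V.1. Fix an internal word $P\ne\emptyset$, with $s=s(P)$ and $t=t(P)$. Multiply (8) by $\omega_j(P)$, sum over $j$, and subtract $t\,w(P)$ times (9). By (15), the result is
$$\begin{aligned}&\sum_{p<s}\Big[f(P*p)\,\tilde e_{P*p}+\big(w(P)+y_P(p)\big)\tilde v_{P*p}\Big]\\&\quad-\sum_{p\le s}c_p\Big[t\,y_P(p)\,\tilde e_{P[p]}+\big(w(P)+y_P(p)\big)\tilde v_{P[p]}\Big]\ \ge\ \sum_{j<s}\omega_j(P)\big(\sigma_j(P)-\sigma_{j+N}(P')\big).\end{aligned} \tag{24}$$
For $P=\emptyset$, the same operation on (7) gives (24) without the second sum and without the terms $\sigma_{j+N}(P')$.

Add (24) over all internal words. The right side is nonnegative by Lemma V.1(c). On the left, collect the terms belonging to each word $Q$, with $p=s(Q)$ and $i=t(Q)$.

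- **$Q$ is a leaf.** Then $f(Q)=0$ and $y_{Q^-}=0$. Since $w(Q^-)=\hat w(Q^-)$, the contribution is $L(Q)\,\tilde b_Q$.

- **$Q$ is internal.** By (13), the coefficient of $\tilde e_Q$ is
$$f(Q)-i\sum_{R\to Q}y_R(p)=\frac{i\,\Pi(Q)}p .$$
By (13) and (14), the coefficient of $\tilde v_Q$ is
$$w(Q^-)+y_{Q^-}(p)-\sum_{R\to Q}\big(w(R)+y_R(p)\big)=\frac{\Pi(Q)}p .$$
The contribution is therefore $\Pi(Q)\,\tilde b_Q$.

- **$Q$ is dead.** If $i=0$, then $p=0$ and the contribution is zero. Otherwise $p\le i$, so all the values of $f$ and $y$ involved vanish. The contribution is $\big(w(Q^-)-\sum_{R\to Q}w(R)\big)\tilde v_Q$, which is at most zero by Lemma V.1(b) and (23).

By the definition of $\Pi$, we conclude that
$$\sum_{Q\text{ leaf}}L(Q)\sum_{R\text{ suffix of }Q}\tilde b_R\ \ge\ 0 .$$
Leaves exist because $\nu\le k-2$, and their weights $L(Q)$ are positive. By (6) and Lemma IV.1(b), each inner sum is at most $\bar\beta-\sum_\mu\xi_\mu\beta_\mu$. With (3), this gives
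$$\bar\beta\ \ge\ \sum_\mu\xi_\mu\beta_\mu\ =\ \lambda_1\gamma-\lambda_2D .$$
Since $\bar\beta\le(m-\ell)\beta$ and $\lambda_1>0$, it follows that
$$\lambda_2D\ \ge\ (m-\ell)\big(\lambda_1(\alpha-r\beta)-\beta\big)\ =\ \lambda_2(m-\ell)(\theta_1D_\nu+\theta_2D_{\nu+1}),$$
where the equality uses (3) again. Divide by $\lambda_2>0$, and substitute $D=km\alpha-B$ and $D_\mu=k\alpha_\mu-F_\mu$. This is (2). ∎

## VI. Conclusions

We have determined the exact-repair trade-off of flat and clustered storage systems for $d\ge5k-5$, over all codes. At every fixed rate below one, we have determined a constant fraction of its segments. In these ranges, cascade codes combined with MDS codes as in [1] cannot be improved.

Two questions remain. The first concerns the segments that violate (1). Sections III and IV hold for all parameters, and (1) is used only to establish Lemma V.1. Any solution of the finite linear system (12)–(14), with $w=\hat w$ at length $\nu$ and with the three sign properties of that lemma, would prove (2) for the corresponding segment. We have not proved that such a solution always exists. The second question is how much intra-cluster bandwidth is needed to attain (2), since we have charged only inter-cluster traffic.
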